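\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tOh}{\widetilde{O}}
\newcommand{\alfa}{{\widetilde{\alpha}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\enum}{\textsc{enum}}

\title{Listing Projected Trees by Filtering Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bringmann, Fischer and Wang proved that the solutions of any projected tree pattern in an $n$-vertex graph can be enumerated with polylogarithmic delay after $\tOh(n^{17.42})$ preprocessing. We give a short proof of their theorem at full strength. The algorithm grows the solutions one bit at a time and discards wrong candidates by solving Vandermonde systems. It multiplies dense matrices of a single shape, and needs neither output-sensitive matrix multiplication nor any transformation of the pattern.

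With half a page more, the same argument gives their $\tOh(m^{11.61})$ bound for projected stars, whose original proof uses derandomized hashing, Shearer's inequality and LP duality.
\end{abstract}

\section{Introduction}

Finding the copies of a fixed $k$-node pattern $H$ in a host graph $G$ is a basic task in graph algorithms, and also in database theory, where it amounts to evaluating a join. Often only a set $I$ of pattern nodes is of interest, and a \emph{solution} is a tuple $(v_i)_{i\in I}$ that is part of some copy. In \emph{$(H,I)$-Listing} we bound the total time to output all $t$ solutions. In \emph{$(H,I)$-Enumeration} we print them without repetition, and bound the time before the first output (the preprocessing time) and the time from any output to the next one or to termination (the delay). Both problems have a colored and an uncolored version, defined in Section~\ref{sec:prelim}. The host graph has $n$ vertices and $m$ edges.

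Without projections, colored trees can be listed in linear time~\cite{Yan81}. With projections, many copies may yield the same solution, and the difficulty is to avoid paying for each of them. Bringmann, Fischer and Wang overcame this with a preprocessing exponent that is independent of the tree. We give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{BFW26}}]\label{thm:main}
Let $H$ be a tree on $k$ nodes and let $I\subseteq V(H)$. In both the colored and the uncolored version, $(H,I)$-Listing can be solved in time $\tOh(n^{17.42}+t)$, and $(H,I)$-Enumeration with preprocessing time $\tOh(n^{17.42})$ and delay $\tOh(1)$. The exponent $17.42$ drops to $3$ if two $n\times n$ matrices can be multiplied in time $\tOh(n^2)$. In the colored version, the hidden factors are polynomial in $k$ and $\log n$.
\end{theorem}

The method also proves their bound for projected stars. As usual for bounds in terms of $m$ alone, we assume here that $G$ has no isolated vertices.

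\begin{theorem}[{\cite[Theorem 2]{BFW26}}]\label{thm:star}
If $H$ is a star and $I$ consists of all nodes except the center, then Theorem~\ref{thm:main} holds with $m^{11.61}$ in place of $n^{17.42}$ and with $m^2$ in place of $n^3$.
\end{theorem}

Our algorithms are deterministic, as are the original ones. They also print the solutions in lexicographic order, and their space is bounded by the stated preprocessing time.

\subsection{Comparison with Prior Work}

Hu~\cite{Hu24} obtained output-linear listing with an exponent independent of the tree, assuming near-quadratic matrix multiplication. The only earlier unconditional proof that we know is that of~\cite[Sections 4--6, 8, 9 and Appendix B]{BFW26}. It reworks the hashing-based sparse matrix multiplication of~\cite{ABFK24} so that only the light rows of a product are computed. On top of this come two nested recursions for full binary trees, run in parallel for all guesses of $t$, and three reductions that lead to general patterns. The proof for stars is separate~\cite[Section 10]{BFW26}.

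Our main change is to build the solutions bit by bit \emph{outside} the tree algorithm. The tree algorithm then receives an explicit list of candidates, so it can tell heavy from light by sorting. It accesses the graph only through weighted counts of copies, and never lists the solutions of a subpattern. This makes all the components just mentioned unnecessary.

Several ideas come from earlier work. From~\cite{BFW26} we keep the use of Coppersmith's algorithm and of color coding, the heavy/light threshold at exponent $2/3$ together with the pairing of heavy tuples (their Section~5), and the recursion that branches when there are too many solutions (their Section~8.6). Recovering a sparse nonnegative vector by repeatedly doubling its support and solving Vandermonde systems over several fields of small characteristic is the method of Bringmann, Fischer and Nakos~\cite{BFN22} for sparse convolution. It has roots in sparse interpolation~\cite{BT88,Zip90}, and support doubling also occurs in~\cite{ABFK24,BFW26}. Recovering the rows of a matrix product from linear measurements appears in~\cite{IS09,Roc18}, and grouping rows by sparsity in~\cite{ABFK24}. Buffering outputs to even out the delay is standard, see e.g.~\cite{CK21}.

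\subsection{Discussion of Scope and Drawbacks}

We do not improve the exponents, and we do not optimize logarithmic factors. The extension to hypergraphs in~\cite{BFW26} uses Theorem~\ref{thm:main} as a black box and is unaffected. We do not revisit the lower bounds of that paper, its finer time bounds for small $t$, or its generic enumeration-to-listing reduction. The easy special case of that reduction that we need is proved in Section~\ref{sec:enum}.

\section{Technical Overview}

\paragraph{Filtering}
Write the solutions as bit strings. Appending $0$ and $1$ to their prefixes of length $j-1$ gives a list $P$ that contains all their prefixes of length $j$. It suffices to remove the wrong strings from $P$ in time $\tOh(T)$ whenever $|P|\le 2T$, for one fixed value of $T$. If more than $T$ strings survive, we split the instance, and its many solutions pay for the wasted work.

\paragraph{Recovering Rows}
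Cut the tree at a node, and group the candidates into \emph{rows} according to their bits on one side. A row of size $w$ can be filtered from $w$ weighted counts of copies. For $\kappa\approx n^{5.805}$, rectangular matrix multiplication delivers $\kappa$ such counts for each of $\kappa$ rows in time $\tOh(\kappa^2)$. Hence $O(\kappa^2)$ rows of size at most $\kappa^2$ cost $\tOh(|P|+\kappa^3)$.

\paragraph{Choosing the Cut}
Let $T=\kappa^3$, and handle each candidate at a lowest cut where its row has size at most $\kappa^2$. Every cut has only $O(\kappa)$ larger rows. A row that we handle is the intersection of two such larger rows, unless it is determined by a single vertex. So each cut has $O(\kappa^2)$ rows to handle, as required.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem Definitions}
Let $V(H)=[k]=\{1,\dots,k\}$, numbered so that $I=\{1,\dots,|I|\}$. An \emph{uncolored copy} of $H$ is a tuple $(v_1,\dots,v_k)$ of distinct vertices of $G$ in which $v_i,v_{i'}$ are adjacent for every edge $\{i,i'\}$ of $H$. In the colored version, $G$ comes with a partition $V_1\cup\dots\cup V_k$ of its vertices, and a copy must also satisfy $v_i\in V_i$ for all $i$. Copies are colored unless stated otherwise.

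\paragraph{Copies as Strings}
Assume $n\ge3$, and let $L:=\lceil\log_2 n\rceil$, $d:=kL$ and $d':=|I|L$. The notation $\tOh$ hides a factor $d^{O(1)}$ with an absolute exponent. Only for uncolored problems does it hide a further function of $k$.

Give the vertices distinct $L$-bit names. A copy is then a $d$-bit string whose $i$-th \emph{block} of $L$ positions holds the name of $v_i$. Let $\mu(s)\le 2^d$ be the number of copies with prefix $s$, and let
\[ S_j:=\{s\in\bits^j:\mu(s)>0\}. \]
The set of solutions is $S_{d'}$. Note that $S_j\subseteq S_{j-1}\times\bits$ and $|S_{j-1}|\le|S_j|$.

\begin{definition}
A \emph{$T$-filter} is an algorithm that, given $0\le j\le d'$ and a set $P$ with $S_j\subseteq P\subseteq\bits^j$ and $|P|\le 2T$, computes $S_j$ in time $\tOh(T)$.
\end{definition}

Our filters use $n$ and $m$ only as upper bounds. So they also work on every induced subgraph of $G$, with the same names and the same $T$.

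\paragraph{Algebraic Tools}
We use two classical algorithms. The first one also underlies~\cite{BFW26}, with the same constant.

\begin{fact}[{Coppersmith~\cite{Cop82}; see \cite[Appendix A]{Wil14} for the running time}]\label{fact:mm}
Let $\alfa=0.17227$. The integer product of two $0/1$ matrices of shapes $N\times\lfloor N^\alfa\rfloor$ and $\lfloor N^\alfa\rfloor\times N$ can be computed deterministically in time $N^2(\log N)^{O(1)}$.
\end{fact}

If $n\times n$ matrices can be multiplied in time $\tOh(n^2)$, we take $\alfa=1$ instead.

\begin{fact}[Transposed Vandermonde systems~\cite{KL88}]\label{fact:vandermonde}
Given distinct elements $x_1,\dots,x_w$ of a field and the sums $\sum_{i=1}^w c_ix_i^e$ for $e=0,\dots,w-1$, one can compute $c_1,\dots,c_w$ deterministically with $O(w\log^{3}(2w))$ field operations.
\end{fact}

We compute in $\F=\F_p[\xi]/(\xi^p-\xi-1)$, which is a field for every prime $p$~\cite[Theorem 3.78]{LN97}. Here $p$ ranges over the $d$ smallest primes larger than $d$. Their product exceeds $2^d$, so $\mu(s)=0$ if and only if $\mu(s)$ vanishes in all these fields.

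Since $p=O(d^2)$, a field operation takes time $\tOh(1)$. A matrix product over $\F$ reduces to $\tOh(1)$ integer products of $0/1$ matrices, by splitting entries into coefficients and coefficients into bits. So for $y\in\{n,m\}$ and $\kappa=\lceil y^{1/\alfa}\rceil\ge y$, Fact~\ref{fact:mm} gives:
\begin{equation}\label{eq:mm}
\text{matrices over $\F$ of shapes at most $\kappa\times y$ and $y\times\kappa$ can be multiplied in time $\tOh(\kappa^2)$.}
\end{equation}

\section{Recovering Rows}\label{sec:rows}

Fix $j$ and a set $P$ with $S_j\subseteq P\subseteq\bits^j$. For a set of positions $X\subseteq[j]$, write $\overline X:=[j]\setminus X$. The \emph{$X$-row} of $s\in P$ is the set of strings in $P$ that agree with $s$ on $X$. The $X$-rows partition $P$, and sorting finds them in time $\tOh(|P|)$.

A \emph{weighting} $a$ of $X$ consists of a function $a_q:\bits\to\F$ for each $q\in X$. It gives a string $s$ the weight $a(s):=\prod_{q\in X}a_q(s_q)$. It also gives each vertex $v\in V_i$ a weight $a(v)$, namely the product of the factors with $q$ in block $i$, evaluated on the name of $v$. Empty products equal $1$. For weightings $a$ of $X$ and $b$ of $\overline X$, consider the weighted count
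\begin{equation}\label{eq:Z}
Z(a,b):=\sum_{s\in\bits^j}\mu(s)\,a(s)\,b(s)=\sum_{\text{copies }(v_1,\dots,v_k)}\ \prod_{i\in[k]}a(v_i)\,b(v_i).
\end{equation}

\begin{definition}
The set $X$ is a \emph{$\kappa$-cut} if, over each of our fields, given at most $\kappa$ weightings $a$ of $X$ and at most $\kappa$ weightings $b$ of $\overline X$, we can compute the table of all values $Z(a,b)$ in time $\tOh(\kappa^2)$.
\end{definition}

\begin{lemma}\label{lem:rows}
Let $X$ be a $\kappa$-cut and let $h\ge\kappa$. Given at most $h$ of the $X$-rows, each of size at most $h$, we can determine which of their strings lie in $S_j$ in time $\tOh(|P|+\kappa h)$.
\end{lemma}

\begin{proof}
It suffices to compute $\mu(s)$ for these strings in each of our $d$ fields, so fix one field $\F$.

For a row $R$, define a weighting $a^R$ of $X$ by letting $a^R_q$ be $1$ on the bit that the strings of $R$ have at position $q$, and $0$ on the other bit. For $e\ge0$, define a weighting $b^{(e)}$ of $\overline X$ by $b^{(e)}_q(0):=1$ and $b^{(e)}_q(1):=(\xi-q)^e$. Since $\mu$ vanishes on $\bits^j\setminus P$,
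\[
Z(a^R,b^{(e)})=\sum_{s\in R}\mu(s)\,x_s^{\,e},\qquad\text{where}\quad x_s:=\prod_{q\in\overline X:\ s_q=1}(\xi-q).
\]
Two strings of $R$ differ somewhere on $\overline X$. As $p>d$, their polynomials $x_s$ have different sets of roots in $\F_p$ and degree less than $p$, so they are different elements of $\F$. By Fact~\ref{fact:vandermonde}, the values $Z(a^R,b^{(e)})$ for $0\le e<|R|$ therefore yield $\mu(s)$ for all $s\in R$ in time $\tOh(|R|)$. Over all rows this is $\tOh(|P|)$.

To obtain these values, sort the given rows by decreasing size and divide them into consecutive groups of $\kappa$ rows, the last group possibly smaller. Let $w_g$ be the largest row size in group $g$. The weightings $b^{(e)}$ do not depend on the row, so group $g$ needs $\lceil w_g/\kappa\rceil$ tables, which take time $\tOh(\kappa w_g+\kappa^2)$. There are at most $2h/\kappa$ groups, and $w_1\le h$. For $g\ge2$, the total size of the rows in group $g-1$ is at least $\kappa w_g$. Hence $\sum_g(\kappa w_g+\kappa^2)\le|P|+3\kappa h$.
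\end{proof}

\section{Filtering Projected Trees}\label{sec:trees}

In this section $H$ is any tree and $\kappa:=\lceil n^{1/\alfa}\rceil$.

We split $H$ recursively into \emph{pieces}. Each piece is a connected node set $J$ with a \emph{port} $\rho\in J$ such that all edges leaving $J$ are incident to $\rho$. Start from $J=[k]$ with an arbitrary port. If $|J|>1$, delete one edge $\{\rho,\sigma\}$ from $H[J]$. The two components are the \emph{halves} of $J$, and they are again pieces, with ports $\rho$ and $\sigma$. This produces $2k-1$ pieces in total. For a piece $J$, let $X_J$ be the set of positions in $[j]$ that lie in the blocks of its nodes.

\begin{lemma}\label{lem:piece}
For every piece $J$, the set $X_J$ is a $\kappa$-cut.
\end{lemma}

\begin{proof}
Let $\rho$ be the port of $J$. The tree $H$ is the union of the subtrees $H_1:=H[J]$ and $H_2:=H[([k]\setminus J)\cup\{\rho\}]$, which share only $\rho$. For $v\in V_i$ we have $b(v)=1$ if $i\in J$, and $a(v)=1$ otherwise. Grouping the copies in~\eqref{eq:Z} by $v_\rho$ thus gives
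\[ Z(a,b)=\sum_{v\in V_\rho}A[v,a]\cdot B[v,b]. \]
Here $A[v,a]$ is the sum of $\prod_{i\in V(H_1)}a(v_i)$ over all copies of $H_1$ with $v_\rho=v$, and $B[v,b]$ is defined in the same way from $H_2$ and $b$. So the desired table is $A^{\mathrm T}B$.

We compute $A$ by the usual dynamic program, for all given $a$ at once. Root $H_1$ at $\rho$, and let $E_{ic}$ be the adjacency matrix between $V_i$ and $V_c$. From the leaves upwards, compute
\[ M_i[v,a]:=a(v)\prod_{c\text{ child of }i}(E_{ic}M_c)[v,a]\qquad(v\in V_i). \]
By induction, $M_i[v,a]$ is the total weight of the copies of the subtree rooted at $i$ that have $v_i=v$. In particular $A=M_\rho$. The matrix $B$ is computed likewise. Altogether we perform $k$ matrix products, each covered by~\eqref{eq:mm} since $n\le\kappa$, and $\tOh(n\kappa)$ further operations.
\end{proof}

\begin{lemma}\label{lem:treefilter}
For every tree $H$ and every $I$ there is a $\kappa^3$-filter.
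\end{lemma}

\begin{proof}
Call a row \emph{light} if it has at most $\kappa^2$ strings, and \emph{heavy} otherwise. Since $|P|\le2\kappa^3$, there are at most $2\kappa$ heavy $X$-rows for any $X$. Compute the rows of all pieces, and assign each $s\in P$ to an inclusion-minimal piece $J$ for which the $X_J$-row of $s$ is light. Such a piece exists because the $X_{[k]}$-row of $s$ is $\{s\}$.

Fix a piece $J$, and consider the $X_J$-rows of the strings assigned to it. We claim that there are at most $4\kappa^2$ of them. If $J$ is a single node, there are at most $2^L\le2\kappa$ rows anyway. Otherwise, let $J',J''$ be its halves. The $X_J$-row of an assigned string is the intersection of its $X_{J'}$-row and its $X_{J''}$-row. Both are heavy by minimality, which leaves at most $(2\kappa)^2$ possibilities.

By Lemma~\ref{lem:piece} we may apply Lemma~\ref{lem:rows} to these light rows with $h=4\kappa^2$. Doing so for all $2k-1$ pieces settles every string of $P$ in total time $\tOh(\kappa^3)$.
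\end{proof}

\section{From Filtering to Enumeration}\label{sec:enum}

\begin{lemma}\label{lem:enum}
Let $T\ge1$ be a given integer with $n+m=O(T)$, and suppose that we have a $T$-filter for all induced subgraphs of $G$. Then the colored solutions can be enumerated in lexicographic order with preprocessing time and space $\tOh(T)$ and delay $\tOh(1)$.
\end{lemma}

\begin{proof}
For a string $u$ of length at most $d'$, obtain $G_u$ by deleting from each $V_i$ the vertices whose names contradict $u$ in block $i$. The solutions in $G_u$ are exactly the solutions in $G$ with prefix $u$. We call the following procedure on the empty string $\epsilon$.
\begin{quote}
$\enum(u)$: Compute the sets $S_0,S_1,\dots,S_{d'}$ of $G_u$ in turn, by applying the filter to $P=\{\epsilon\}$ for $j=0$ and to $P=S_{j-1}\times\bits$ for $j\ge1$. As soon as $|S_j|>T$, stop and \emph{branch}: call $\enum(u0)$ and then $\enum(u1)$. If this never happens, emit the strings of $S_{d'}$ in sorted order.
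\end{quote}
A call takes time $\tOh(T)$, not counting its recursive calls. Since $|S_j|$ is nondecreasing in $j$, it branches if and only if $G_u$ has more than $T$ solutions, and so never when $|u|=d'$. Hence every solution is emitted exactly once, in lexicographic order.

Divide the execution into \emph{phases}, ending a phase after every $T$-th emitted solution. More than $T$ solutions are emitted during a branching call, so such a call does not fit into one phase. If it overlaps a given phase, it is therefore on the recursion stack at the start or at the end of that phase. This leaves at most $2d$ branching calls, and every call that overlaps the phase is the initial call or a child of one of them. Thus a phase overlaps at most $4d+1$ calls and takes at most $\tau$ steps, for an explicit $\tau=\tOh(T)$.

Run the first phase as preprocessing, and store the solutions as they are emitted. During each later phase, print the $T$ solutions of the previous phase, one after every $\lceil\tau/T\rceil$ steps, and print any that remain when the phase ends. Finally print the solutions of the last phase. The delay is $\tOh(1)$. We store only the recursion stack and at most $2T$ solutions, which takes space $\tOh(T)$.
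\end{proof}

\section{From Colored to Uncolored Problems}\label{sec:uncolored}

Since our output is sorted, the duplicates created by color coding can be removed by merging.

\begin{lemma}\label{lem:uncolored}
If the conclusion of Lemma~\ref{lem:enum} holds for every partition $V_1\cup\dots\cup V_k$ of the vertices of $G$, where $n+m=O(T)$, then it also holds for the uncolored solutions.
\end{lemma}

\begin{proof}
By~\cite[Section 4]{AYZ95}, one can construct in deterministic time $\tOh(n)$ a family of $2^{O(k)}\log n$ maps $V(G)\to[k]$ such that every set of $k$ vertices is mapped injectively by one of them. Composing these maps with all permutations of $[k]$ gives $\tOh(1)$ partitions. A tuple is an uncolored copy if and only if it is a colored copy for at least one of these partitions.

Start one colored enumeration per partition, and hold the first solution of each. Repeatedly print the smallest solution held, and advance every enumeration that holds it. This prints the union in sorted order and without repetition, and multiplies all bounds by $\tOh(1)$.
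\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T:=\lceil n^{1/\alfa}\rceil^3=O(n^{3/\alfa})$. Lemmas~\ref{lem:treefilter} and~\ref{lem:enum} solve colored enumeration with preprocessing time $\tOh(T)$ and delay $\tOh(1)$, with hidden factors $(k\log n)^{O(1)}$. Lemma~\ref{lem:uncolored} gives the uncolored version. Running either enumeration to its end solves listing in time $\tOh(T+t)$. Finally, $3/\alfa<17.42$ for $\alfa=0.17227$, and $3/\alfa=3$ for $\alfa=1$.
\end{proof}

\section{Faster Filter for Projected Stars}\label{sec:stars}

Let $H$ be a star with center $k\ge2$, let $I=[k-1]$, and now put $\kappa:=\lceil m^{1/\alfa}\rceil$. By summing over edges instead of vertices, we can cut after any position, even in the middle of a name.

\begin{lemma}\label{lem:starcut}
For all $0\le l\le j\le d'$, the set $[l]$ is a $\kappa$-cut.
\end{lemma}

\begin{proof}
Choose $i\in[k-1]$ with $(i-1)L\le l\le iL$. Then $b$ equals $1$ on $V_c$ for $c<i$, and $a$ equals $1$ on $V_c$ for $c>i$. Both equal $1$ on $V_k$, since $j\le(k-1)L$. For each edge $vz$ of $G$ with $v\in V_i$ and $z\in V_k$, let
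\[
A[vz,a]:=a(v)\prod_{c<i}\ \sum_{w\in V_c\cap N(z)}a(w),
\qquad
B[vz,b]:=b(v)\prod_{i<c<k}\ \sum_{w\in V_c\cap N(z)}b(w),
\]
where $N(z)$ is the neighborhood of $z$. Once $v_i=v$ and $v_k=z$ are fixed, the other vertices of a copy are independent choices of neighbors of $z$. So by~\eqref{eq:Z} the desired table is $A^{\mathrm T}B$. For one weighting, a single pass over the edges yields all inner sums. Hence $A$ and $B$ can be built in time $\tOh(\kappa m)$, and~\eqref{eq:mm} multiplies them in time $\tOh(\kappa^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
We construct a $\kappa^2$-filter, so let $|P|\le2\kappa^2$. Assign each $s\in P$ to the smallest $l\ge0$ for which its $[l]$-row has at most $\kappa$ strings; the value $l=j$ always qualifies. Consider the $[l]$-rows of the strings assigned to $l$. For $l=0$ there is at most one. For $l\ge1$, each is one of the at most two parts of an $[l-1]$-row with more than $\kappa$ strings, so there are at most $2\cdot2\kappa$. By Lemma~\ref{lem:starcut} and Lemma~\ref{lem:rows} with $h=4\kappa$, each of the $j+1$ values of $l$ takes time $\tOh(\kappa^2)$.

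As $n\le2m$, Lemmas~\ref{lem:enum} and~\ref{lem:uncolored} apply with $T=\kappa^2=O(m^{2/\alfa})$, and listing follows as before. We have $2/\alfa<11.61$ for $\alfa=0.17227$, and $2/\alfa=2$ for $\alfa=1$.
\end{proof}

\end{document}
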